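\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{NaC}{Notation and Convention}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vir}{\mathrm{vir}}

\title{Non-integrality of the local BPS invariants of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local BPS invariants which Bryan and Pandharipande attached to a curve of genus $g$ in a Calabi--Yau threefold. We show that the local Gopakumar--Vafa integrality conjecture for these invariants fails for every $g\ge2$. For odd $g\ge3$, it holds in degree $d$ if and only if $d\le2$. For each $g\ge2$, all but finitely many primes occur in the denominators.

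We also give a closed formula in degree three. It implies that the degree three invariants are integers exactly when $g\in\{0,1,2,4,6,10\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The Gopakumar--Vafa formula rewrites the Gromov--Witten invariants of a Calabi--Yau threefold in terms of BPS invariants. For compact threefolds, Ionel--Parker \cite{IP18} proved that these are integers.

Bryan--Pandharipande \cite{BP01} formulated the integrality conjecture for the local geometry of a smooth projective curve $C$ of genus $g$. For $d\ge1$ and $h\ge0$, set
\[
\mathrm{GW}_d^h(g)=\int_{[\overline{M}_{g+h}(C,d)]^{\vir}}c\bigl(-R\pi_*f^*(\cO_C\oplus\omega_C)\bigr),
\]
where $\pi$ is the universal curve and $f$ is the universal map. The \textbf{local BPS invariants} $n_d^h(g)\in\bQ$ are defined by
\begin{equation}\label{eq:GV}
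\sum_{d,h}\mathrm{GW}_d^h(g)\,u^{2g+2h-2}v^d
=\sum_{d,h}\sum_{k\ge1}\frac{n_d^h(g)}{k}\Bigl(2\sin\frac{ku}{2}\Bigr)^{2g+2h-2}v^{kd}.
\end{equation}
If $C$ is a super-rigid curve in a Calabi--Yau threefold, the integral is the contribution of its multiple covers. The integral makes sense without any rigidity hypothesis, and it defines the local Calabi--Yau theory of curves studied in \cite{BP05,BP08}. We consider the conjecture in this generality.

\begin{conj}[Local Gopakumar--Vafa conjecture, cf.\ \cite{BP01}]\label{conj}
The numbers $n_d^h(g)$ are integers.
\end{conj}

We say that the conjecture \textbf{holds for $(g,d)$} if $n_d^h(g)\in\bZ$ for all $h$. This is the case for $g\le1$ by \cite{FP00,Pan99}, and for $d\le2$ by the closed formulas in \cite{Pan99,BP08}. Bryan--Pandharipande \cite{BP01} verified further series of cases by counting \'etale covers. We show that the conjecture is false in every genus $g\ge2$.

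\subsection{Results}

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intromain}\leavevmode
\begin{enumerate}
\item For every $g\ge2$, Conjecture \ref{conj} fails for infinitely many $d$.
\item For odd $g\ge3$, Conjecture \ref{conj} holds for $(g,d)$ if and only if $d\le2$.
\end{enumerate}
\end{thm}

For example, $n_3^7(3)=292/3$. The next theorem says that integrality survives at primes larger than the degree, but cannot be restored by inverting finitely many primes.

\begin{thm}[= Theorem \ref{thm:primes}]\label{thm:introprimes}
Let $g\ge2$.
\begin{enumerate}
\item We have $n_d^h(g)\in\bZ[1/d!]$.
\item Let $g\ge3$ and let $p$ be an odd prime. If $p=3$, assume $g\notin\{4,6,10\}$. Then for each $d\in\{p,p+1\}$, the prime $p$ divides the denominator of some $n_d^h(g)$.
\item Every sufficiently large prime $p$ divides the denominator of some $n_d^h(2)$ with $d\le2p+1$.
\end{enumerate}
\end{thm}

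The three excluded genera are true exceptions:

\begin{thm}[= Theorem \ref{thm:three}]\label{thm:introthree}
Conjecture \ref{conj} holds for $(g,3)$ if and only if $g\in\{0,1,2,4,6,10\}$.
\end{thm}

For even $g\ge2$ we do not determine the full set of degrees in which the conjecture holds. We also do not address the vanishing of $n_d^h(g)$ for large $h$.

\subsection{Applications to Gopakumar--Vafa theory}

The BPS invariants of a curve are expected to come from the cohomology of a moduli space of sheaves (see \cite{Pan02}). Maulik--Toda \cite{MT18} gave such a definition, which applies to $\Tot_C(N)$ for a rank two bundle $N$ with $\det N\cong\omega_C$. For $g=2$ and generic $N$, Davison--Koseki \cite{DK24} proved that it agrees with the local Gromov--Witten theory in degree two. The degree two case in arbitrary genus is the subject of \cite{Xin26}.

The Maulik--Toda invariants are integers by construction. Hence this agreement cannot extend to all degrees, for any curve of genus $g\ge2$ and any choice of $N$. For odd $g\ge3$ it fails in every degree $d\ge3$. There is no conflict with \cite{IP18}, since our denominators come from non-compact families of curves in $\Tot_C(N)$.

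\subsection{Strategy of the proof}

The invariants can be computed by localizing the stable pair theory of $\Tot_C(N)$ with respect to the scaling of the fibres. Here $N$ may be any rank two bundle of degree $2g-2$. We take $N$ very general instead of split. The fixed pairs of smallest Euler characteristic are then governed by the maximal line subbundles of $N$ and of $\Sym^2N$, and their contributions have product formulas.

For a line subbundle $M\subset N$, the cyclic covers of degree $w$ in $\Tot_C(M)$ are parametrized by $H^0(C,M^{w})$. This space has weight $w$ and the dual obstruction space has weight $2-w$. So each such direction contributes a factor $(2-w)/w$, which is not an integer for $w\ge3$.

It remains to exclude cancellation against the other fixed loci. We do this in two ways: by localizing with respect to the finite subgroup $\mu_p$, and by proving bounds of Castelnuovo type.

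\subsection{Relation to earlier works}

\begin{enumerate}
\item In \cite{BP06}, Bryan and Pandharipande show that a generic normal bundle is rigid in degree two, and that rigidity fails in degree three when $g=3$. Our results show that non-rigidity is visible in the invariants themselves.

\item The local Gromov--Witten theory of curves is determined in \cite{BP08} as a topological quantum field theory. For the anti-diagonal torus action it has a closed formula, which Ionel--Parker use to prove integrality. Conjecture \ref{conj} concerns the diagonal action, for which one has to diagonalize a matrix whose size is the number of partitions of $d$. We carry this out for $d=3$.

\item Monavari \cite{Mon22} and Schimpf \cite{Sch24} localize the stable pair theory of a split bundle with respect to the two-dimensional torus. We use the same virtual tangent complex, but our fixed loci are different. The count of $2^g$ maximal subbundles which enters Proposition \ref{prop:quot} is classical.
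\end{enumerate}

\subsection{Structure of the paper}

Section \ref{sec:pre} collects the facts we need on stable pairs and on general bundles.

Section \ref{sec:fix} describes the extremal fixed pairs and computes their contributions.

Section \ref{sec:den} contains the proofs of Theorems \ref{thm:intromain} and \ref{thm:introprimes}.

Section \ref{sec:three} treats degree three.

\begin{NaC}\leavevmode
\begin{itemize}
\item We work over $\mathbb{C}$. Unless stated otherwise, $g\ge2$ and $m=\lfloor(g-1)/2\rfloor$.
\item We put $y=e^{iu}$ and $z=(2\sin\frac u2)^2=2-y-y^{-1}$.
\item $\bZ_{(p)}$ is the localization of $\bZ$ at a prime $p$, and $\ord_p$ is the $p$-adic valuation.
\item $H_n=1+\frac12+\dots+\frac1n$, with $H_0=0$.
\end{itemize}
\end{NaC}

\section{Preliminaries on local curves}\label{sec:pre}

\subsection{Stable pairs}

Let $N$ be a rank two bundle of degree $2g-2$ on $C$. Let $G=\mathbb{G}_m$ act on $X=\Tot_C(N)$ with weight one on the fibres. A \textbf{stable pair} \cite{PT09} is a map $\cO_X\to F$ with zero-dimensional cokernel, where $F$ is pure of dimension one with proper support. Let $P_n(X,d)$ be the moduli space of pairs with $\chi(F)=n$ and $[F]=d[C]$. It has virtual dimension zero.

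The pairs supported set-theoretically on the zero section form a closed subset which is proper over $\mathbb{C}$, because it is also closed in the moduli space of pairs on $\mathbb{P}(N\oplus\cO_C)$. In particular the $G$-fixed locus is proper. Following \cite{GP99}, we define
\[
P_{n,d}=\int_{[P_n(X,d)^G]^{\vir}}\frac{1}{e(N^{\vir})}\in\bQ.
\]
The integral over an open and closed part of the fixed locus is called its \textbf{contribution}. The number $P_{n,d}$ is invariant under deformations of $N$, so it is independent of $N$.

Write the exponential of \eqref{eq:GV} as $1+\sum_{d\ge1}Z_dv^d$.

\begin{thm}[\cite{BP08,OP10,MPT10,PP13}]\label{thm:GWPT}
The series $Z_d$ is a rational function of $y$, whose expansion at $y=0$ is $\sum_nP_{n,d}(-y)^n$. Its poles in $\mathbb{C}^*$ are roots of unity of order at most $d$.
\end{thm}

The first assertion is the Gromov--Witten/pairs correspondence for split local curves, restricted to the diagonal torus. The second is the denominator theorem of Pandharipande--Pixton \cite{PP13}, in the case without insertions.

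\subsection{From stable pairs to BPS invariants}

Set $f_d=\sum_hn_d^h(g)z^{g+h-1}$. Then \eqref{eq:GV} reads
\[
1+\sum_dZ_dv^d=\exp\Bigl(\sum_{d,k}\frac1kf_d(y^k)v^{kd}\Bigr).
\]
By M\"obius inversion, $f_d-Z_d$ is a $\bQ$-linear combination of products
\begin{equation}\label{eq:products}
\prod_iZ_{e_i}(y^{k_i}),\qquad \sum_ik_ie_i=d,\quad\sum_ik_i\ge2.
\end{equation}
Thus $f_d$ is rational in $y$, and its poles in $\mathbb{C}^*$ are roots of unity of order at most $d$. We identify rational functions with their expansions at $y=0$. If $f_d=\sum_na_{n,d}y^n$, then
\begin{equation}\label{eq:prod}
1+\sum_dZ_dv^d=\prod_{n,d}(1-y^nv^d)^{-a_{n,d}}.
\end{equation}
Let $R$ be $\bZ_{(p)}(\!(y)\!)$ or $\bZ[y^{\pm1}]$. By \eqref{eq:prod}, if $f_1,\dots,f_{d-1}\in R$, then $Z_d-f_d\in R$. Hence $f_1,\dots,f_d\in R$ if and only if $Z_1,\dots,Z_d\in R$.

\begin{lem}\label{lem:compare}
If $n_d^h(g)\in\bZ_{(p)}$ for all $h$, then $f_d\in\bZ_{(p)}(\!(y)\!)$. The converse holds if $p>d$.
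\end{lem}

\begin{proof}
The function $f_d$ is even in $u$, so it is rational in $z$. It is regular at $z=0$. Put
\[
\Delta=\prod_{k=1}^d\frac{2-y^k-y^{-k}}{z}\in\bZ[z].
\]
Then $\Delta^ef_d\in\bQ[z]$ for large $e$. A polynomial in $z$ lies in $\bZ_{(p)}[z]$ if and only if it lies in $\bZ_{(p)}[y^{\pm1}]$. The first claim follows since $\Delta$ is a unit in $\bZ(\!(y)\!)$. The second follows since $\Delta|_{z=0}=(d!)^2$, so that $\Delta$ is a unit in $\bZ_{(p)}[\![z]\!]$ for $p>d$.
\end{proof}

\subsection{General bundles}

Write $S_j=\Sym^jN^\vee$. It has rank $j+1$ and slope $-j(g-1)$. For a line subbundle $A\subset S_k$, we put
\[
s(A)=-\deg A-k(g-1).
\]
We call $A$ \textbf{irreducible} if its generic fibre is spanned by a form which is irreducible over $\mathbb{C}(C)$. Multiplication by $A$ is injective on every fibre, so $AS_{j-k}\subset S_j$ is a subbundle isomorphic to $A\otimes S_{j-k}$. In particular, a reducible $A\subset S_2$ is a product $A_1A_2$ of line subbundles of $S_1$, and $s(A)=s(A_1)+s(A_2)$.

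\begin{lem}\label{lem:general}
A very general stable bundle $N$ of degree $2g-2$ has the following properties.
\begin{enumerate}
\item All $S_j$ are stable. In particular $s(A)\ge1$ for $A\subset S_k$ with $k\ge1$.
\item Every line subbundle $A\subset S_1$ satisfies $s(A)\ge g-1-m$.
\item If $g$ is odd, every line subbundle $A\subset S_2$ satisfies $s(A)\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
The moduli space of stable bundles is irreducible of dimension $4g-3$.

(1) Take a representation $\pi_1(C)\to\mathrm{SU}(2)$ with dense image and twist the associated bundle by a line bundle of degree $g-1$. All its symmetric powers are stable by the Narasimhan--Seshadri theorem. Stability of each $S_j$ is an open condition.

(2) A general $N$ satisfies $\deg N-2\deg M\ge g-1$ for all line subbundles $M$ (see \cite{LN83}). Apply this to $M=A\otimes\det N$.

(3) For reducible $A$ this follows from (2). An irreducible $A$ gives a nowhere vanishing traceless map $N\to N\otimes L$ with $\deg L=s=s(A)$ and irreducible characteristic polynomial. Thus $N$ is the direct image of a line bundle on an integral double cover of $C$ of arithmetic genus $2g-1+s$ (see \cite{BNR89}). Up to finitely many choices, the cover is determined by its branch divisor, which has degree $2s$. Such bundles depend on at most $3s+2g-1$ parameters. This is less than $4g-3$ if $s<m$.
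\end{proof}

From now on we fix $N$ as in Lemma \ref{lem:general}.

\section{Fixed stable pairs}\label{sec:fix}

\subsection{The type of a fixed pair}

Let $\cO_X\to F$ be a $G$-fixed pair of degree $d$. The direct image of $F$ on $C$ is a graded vector bundle $V=\bigoplus_{j\ge0}F_j$, and the section gives generically surjective maps $S_j\to F_j$. Their kernels $I_j$ are subbundles which form a graded ideal. We put
\[
T_j=\operatorname{rank}F_j,\qquad\phi_j=-\deg F_j,\qquad\Phi=\sum_j\phi_j.
\]
Then $\sum_jT_j=d$ and
\begin{equation}\label{eq:chi}
\chi(F)=d(1-g)-\Phi.
\end{equation}
We call $T=(T_0,T_1,\dots)$ the \textbf{type} of the pair, and write repeated entries as exponents. The type is locally constant on the fixed locus.

\begin{lem}\label{lem:type}\leavevmode
\begin{enumerate}
\item If $T_j\le j$, then $T_{j-1}\ge T_j\ge T_{j+1}$.
\item We have $\phi_j\le(g-1)jT_j$, with strict inequality if $0<T_j\le j$.
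\item Suppose that $k=T_j$ satisfies $0<k\le j$ and equals $T_{j-1}$ or $T_{j+1}$. Then $I_j=AS_{j-k}$ for a line subbundle $A\subset S_k$, and
\[
\phi_j\le(g-1)jk-(j-k+1)s(A).
\]
Equality holds if and only if $S_j\to F_j$ is surjective. In particular $\phi_j\le jm$ if $k=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall a standard fact on binary forms (cf.\ \cite{Iar77}). For a non-zero space $U$ of binary forms of degree $j$ over a field, we have $\dim S_1U\ge\dim U+1$. Equality holds only if $U$ consists of all degree $j$ multiples of a single form. Indeed, the kernel of $U\otimes\cO\to\cO(j)$ on $\mathbb{P}^1$ is a sum of $\dim U-1$ line bundles $\cO(-a_i)$ with $a_i\ge1$, and
\[
\dim S_1U=2\dim U-\#\{i:a_i=1\}.
\]
If all $a_i=1$, the image is $\cO(\dim U-1)$ and $U$ is its full space of sections.

Applied at the generic point of $C$, this gives (1) and the description of $I_j$ in (3). The inequalities follow from $\deg F_j\ge\deg(S_j/I_j)$ and Lemma \ref{lem:general}.
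\end{proof}

\subsection{Contributions of Quot schemes}

Put $\nu_d=d(1-g)-m\binom d2$. By Lemma \ref{lem:type}, a fixed pair of type $(1^d)$ has $\chi(F)\ge\nu_d$. For $g=2$, a fixed pair of type $(1,2^r)$ has $\Phi\le r(r+3)/2$.

\begin{prop}\label{prop:quot}\leavevmode
\begin{enumerate}
\item Let $d\ge2$, and let $c_d$ be the contribution of the fixed pairs of type $(1^d)$ with $\chi(F)=\nu_d$. If $g$ is odd, then
\[
c_d=2^g\prod_{w=3}^d\Bigl(\frac{2-w}{w}\Bigr)^{(w-2)m}.
\]
If $g$ is even, then
\[
c_d=-2^{g+1}(g-1)(2d-5+2H_{d-2})\prod_{w=3}^d\Bigl(\frac{2-w}{w}\Bigr)^{(w-2)m-1}.
\]
\item Let $g=2$ and $r\ge2$. The contribution of the fixed pairs of type $(1,2^r)$ with $\Phi=r(r+3)/2$ is
\[
\Bigl(12(r-1)(r+2)+18-12\sum_{w=3}^r\frac{(w+1)(3w-4)}{w(w-2)}\Bigr)\prod_{w=3}^r\Bigl(\frac{2-w}{w}\Bigr)^{w-3}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We treat both cases together. In (1), put $k=1$, $r=d-1$ and $s=g-1-m$. In (2), put $k=2$ and $s=1$.

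\emph{Step 1: the fixed locus.}
Let $Q$ be the Quot scheme of rank one subsheaves $A\subset S_k$ of degree $-k(g-1)-s$. They are all subbundles by Lemma \ref{lem:general}. By Lemma \ref{lem:type}, the pairs in question are exactly the quotients
\[
V=\bigoplus_{j=0}^rS_j/AS_{j-k},\qquad A\in Q.
\]
This also holds in families. Indeed, the maps $S_j\to F_j$ are surjective on fibres, and $I_kS_{j-k}\subset I_j$ is an inclusion of subbundles of equal rank for $k\le j\le r$. So this part of the fixed scheme is $Q$.

Let $J$ be the Picard variety containing the $A$'s, with normalized Poincar\'e bundle $\mathcal{P}$ and theta class $\theta$. Let $\pi$ denote the projection along $C$. Represent $R\pi_*(\mathcal{P}^{-1}\otimes S_k)$ by a map of vector bundles $E_0\to E_1$. Then $Q$ is the zero locus of a section of $E_1(1)$ on the bundle of lines $\mathbb{P}(E_0)$, and the universal subbundle is $\mathcal{A}=\mathcal{P}(-1)$. This gives $Q$ a virtual class of dimension
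\[
\mathrm{vd}=(k+1)s-k(g-1),
\]
with virtual tangent bundle $R\pi_*(\mathcal{A}^{-1}\otimes S_k-\cO)$. We have $\mathrm{vd}=0$ if $g$ is odd, and $\mathrm{vd}=1$ otherwise.

Put $\eta=c_1(\cO(1))$. The class $\eta^i\cap[Q]^{\vir}$ pushes forward to $c_{g-\mathrm{vd}+i}(E_1-E_0)$, and $c(E_1-E_0)=e^{(k+1)\theta}$. Hence $\int_{[Q]^{\vir}}1=(k+1)^g$ if $\mathrm{vd}=0$, and
\begin{equation}\label{eq:int}
\int_{[Q]^{\vir}}\eta=(k+1)^g,\qquad\int_{[Q]^{\vir}}\theta=g(k+1)^{g-1}\qquad\text{if }\mathrm{vd}=1.
\end{equation}

\emph{Step 2: the virtual tangent bundle.}
The virtual tangent space at a pair is $\chi(\cO_X,F)+\chi(F,\cO_X)-\chi(F,F)$. By Serre duality and the Koszul resolution of $F$, its class on $Q$ is $R\pi_*\cT$, where
\[
\cT=V+V^\vee\otimes\det N-V^\vee\otimes V\otimes(1-N+\det N).
\]
Put $\zeta=(g-1)[\mathrm{pt}]\in H^2(C)$ and $\alpha=-c_1(\mathcal{A})-k\zeta$. Then
\[
\pi_*\alpha=s,\qquad\pi_*(\zeta\alpha)=(g-1)\eta,\qquad\pi_*\alpha^2=2s\eta-2\theta.
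\]
Let $x$ be the product of $e^\zeta$ with the weight one character of $G$, and let $b=e^{-\alpha}$. Since $\zeta^2=0$, we have $\ch N=2x$ and $\ch\mathcal{A}=bx^{-k}$. Put $q_j=(j+1)-(j+1-k)b$. Summing the series for $\ch V$, we obtain
\[
K:=1-(1-x^{-1})^2\ch V=bx^{-k}+q_{r+1}x^{-r-1}-q_rx^{-r-2}.
\]
Let a bar denote the substitution $(x,b)\mapsto(x^{-1},b^{-1})$. Then
\[
\ch\cT=\frac{1-K\overline K}{(1-x^{-1})^2}=\sum_w\tau_wx^w,\qquad\tau_{2-w}=\overline{\tau}_w.
\]
The terms of $1-K\overline K$ with positive exponent are
\[
b\overline q_rx^{r+2-k}-b\overline q_{r+1}x^{r+1-k}+q_{r+1}\overline q_rx.
\]
Expanding in $x^{-1}$, we find $\tau_w=0$ for $w>r+2-k$, and
\begin{align*}
\tau_w&=(w+k-1)b-(w-1)\qquad(2\le w\le r+2-k),\\
\tau_1&=kb+q_{r+1}\overline q_r=k(k+1)-(r+1-k)(r+2)\alpha^2+O(\alpha^3).
\end{align*}
In particular $\tau_0=(k+1)b^{-1}-1=\ch(\mathcal{A}^{-1}\otimes S_k-\cO)$. The virtual class of a projective scheme depends only on the Chern classes of the virtual tangent bundle \cite{Sie04}. So the virtual class of the fixed locus agrees in rational homology with the class of Step 1.

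\emph{Step 3: integration.}
The weight $w$ part of $R\pi_*\cT$ has Chern character $\pi_*(e^{(w-1)\zeta}\tau_w)$. Let $\chi_w$ be its rank and $\gamma_w$ its first Chern class. Then $\chi_{2-w}=-\chi_w$ and $\gamma_{2-w}=\gamma_w$. For $2\le w\le r+2-k$ we have
\begin{align*}
\chi_w&=k(w-1)(g-1)-(w+k-1)s,\\
\gamma_w&=(w+k-1)\bigl(\tfrac12\pi_*\alpha^2-(w-1)(g-1)\eta\bigr),
\end{align*}
while $\gamma_1=-(r+1-k)(r+2)\pi_*\alpha^2$. Note that $\chi_2=-\mathrm{vd}$. Setting the equivariant parameter equal to $1$, we get
\[
\frac1{e(N^{\vir})}=2^{\mathrm{vd}}\,\Pi\cdot\Bigl(1-\sum_{w\ne0}\frac{\gamma_w}{w}+\cdots\Bigr),\qquad
\Pi=\prod_{w=3}^{r+2-k}\Bigl(\frac{2-w}{w}\Bigr)^{\chi_w}.
\]
If $\mathrm{vd}=0$, the contribution is $(k+1)^g\Pi$. If $\mathrm{vd}=1$, it is
\[
\Bigl(-2\kappa_1-\kappa_2+\sum_{w\ge3}\frac{4\kappa_w}{w(w-2)}\Bigr)\Pi,\qquad\kappa_w=\int_{[Q]^{\vir}}\gamma_w.
\]

In case (1) we have $\chi_w=wm-g+1$. For even $g$, we have $s=g/2$ and \eqref{eq:int} gives $\int\pi_*\alpha^2=0$. Thus $\kappa_w=-2^g(g-1)w(w-1)$ for $1\le w\le d$.

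In case (2) we have $\chi_w=w-3$, $\int\eta=9$ and $\int\pi_*\alpha^2=6$. Thus $\kappa_1=-6(r-1)(r+2)$, and $\kappa_w=-3(w+1)(3w-4)$ for $2\le w\le r$. Substituting these values gives the stated formulas.
\end{proof}

\subsection{Bounds of Castelnuovo type}

We now show that in the following two situations, the pairs of Proposition \ref{prop:quot} are the only fixed pairs of minimal Euler characteristic.

\begin{lem}\label{lem:odd}
Let $g$ be odd. Every fixed pair of degree $d$ satisfies $\Phi\le m\bigl(\binom d2+2\bigr)$. If $d\ge9$ and the type is not $(1^d)$, then $\Phi<m\binom d2$.
\end{lem}

\begin{proof}
We may assume $T_1=2$. Put $\sigma_j=\sum_{i<j}T_i$ and
\[
x_j=\frac{\phi_j}{m}-\sigma_jT_j-\binom{T_j}{2}.
\]
Then $\sum_jx_j=\Phi/m-\binom d2$. We apply Lemma \ref{lem:type} with $g-1=2m$. It gives $x_0\le0$ and $x_1\le1$. Let $r$ be the last index with $T_r\ge2$.

Suppose $T_2=3$. Then $x_2\le0$. If $3\le j\le r+1$ and $T_j>0$, then $\sigma_j\ge2j$. So $x_j\le-\binom{T_j}2$, with strict inequality if $T_j\le2$. If $j>r+1$ and $T_j=1$, then $x_j\le j-\sigma_j\le-1$. Hence $\sum_jx_j\le1$. If $d\ge9$, then either $T_3\ge2$ and $x_3<-1$, or $T_3=T_4=1$ and $x_3+x_4<-1$. In both cases $\sum_jx_j<0$.

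Suppose $T_2\le2$, so that the type is $(1,2^r,1^l)$. Lemma \ref{lem:general}(3) gives $x_j\le2-j$ for $2\le j\le r$. If $l\ge2$, then $x_j\le-r$ for $r<j\le r+l$, and so $\sum_jx_j\le1-2r<0$. If $l\le1$, then $x_{r+1}\le1$, and so $\sum_jx_j\le2-\binom{r-1}2$. In this case $d\ge9$ forces $r\ge4$, and the sum is negative.
\end{proof}

\begin{lem}\label{lem:two}
Let $g=2$ and let $r$ be sufficiently large. A fixed pair of degree $2r+1$ whose type is not $(1,2^r)$ satisfies $\Phi<r(r+3)/2$.
\end{lem}

\begin{proof}
Let $\lambda_k$ be the number of $j$ with $T_j\ge k$. By Lemma \ref{lem:type}(1), these $j$ form an interval starting at $k-1$, and $\lambda$ is a partition of $2r+1$ into distinct parts.

Call $j$ exceptional if $T_{j-1}>T_j>T_{j+1}$. If $T_j>0$ and $j$ is not exceptional, Lemma \ref{lem:type} gives $\phi_j\le(T_j-1)(j+1)$. If $j$ is exceptional and $T_j=k$, then $\lambda_k=\lambda_{k+1}+2$, and this bound holds after adding $j+1-k=\lambda_{k+1}+1$. Moreover
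\[
\sum_{T_j>0}(T_j-1)(j+1)=\sum_{k\ge2}\Bigl(k\lambda_k+\binom{\lambda_k}2\Bigr).
\]
Let $\varepsilon=1$ if $\lambda_1=\lambda_2+2$, and $\varepsilon=0$ otherwise. We obtain
\[
\Phi\le\tfrac12\lambda_2(\lambda_2+3)+\varepsilon(\lambda_2+1)+\sum_{k\ge3}\lambda_k\bigl(\tfrac12\lambda_k+k+2\bigr).
\]

Write $\lambda_2=r-\delta$. By assumption $1\le\delta\le r$. We have $\sum_{k\ge3}\lambda_k\le2\delta$, so $\lambda_k=0$ for $k>2\sqrt\delta+2$. Therefore
\[
D:=\tfrac12r(r+3)-\Phi\ \ge\ \delta\bigl(r-\tfrac12\delta-\lambda_3-4\sqrt\delta-8\bigr)-\varepsilon r.
\]
Since $\lambda_3\le\min(2\delta,r-\delta)$, we have $r-\frac12\delta-\lambda_3\ge r/6$. So $D>0$ for $\delta\ge7$ and large $r$. For $\delta\le6$ we have $D\ge(\delta-\varepsilon)r-O(1)$. This leaves only the case $\delta=\varepsilon=1$.

In this case $\lambda=(r+1,r-1,1)$ and the type is $(1,2,3,2^{r-3},1)$. There is a line subbundle $A\subset S_2$ with $I_j=AS_{j-2}$ for $3\le j\le r-1$. If $s(A)\ge2$, then $\phi_j\le2$ for these $j$, and $\Phi=O(r)$.

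If $s(A)=1$, then $A$ is irreducible. Put $B_j=S_j/AS_{j-2}$. At the generic point of $C$, the algebra $\bigoplus_jB_j$ is a domain, so $\beta S_1=B_r$ for each non-zero $\beta\in B_{r-1}$. Hence multiplication gives an injection $B_{r-1}\to N\otimes F_r$ of rank two bundles. Comparing degrees gives $-r\le2-2\phi_r$. Thus
\[
\Phi\le2+6+\sum_{j=3}^{r-1}(j+1)+\frac r2+1=\frac{r(r+3)}2+3-\frac r2,
\]
which proves the claim.
\end{proof}

\section{Denominators of the local BPS invariants}\label{sec:den}

\subsection{Localization with respect to $\mu_p$}

The following lemma is a variant of the usual localization theorem in which we keep track of a single prime.

\begin{lem}\label{lem:mup}
Let $p$ be a prime and $P=P_n(X,d)$. Let $W'$ be an open and closed subset of $W=P^{\mu_p}$ which is proper over $\mathbb{C}$. Then the contribution of $W'\cap P^G$ lies in $\bZ_{(p)}$.
\end{lem}

\begin{proof}
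Let $t$ be the equivariant parameter. We first show that each element of $A_*^G(P\setminus W)\otimes\bZ_{(p)}$ is killed by a power of $t$. Let $Y\subset P\setminus W$ be an invariant subvariety. By Sumihiro's theorem it has a non-empty invariant affine open subset. Since $\mu_p$ acts non-trivially, this subset carries a non-zero homogeneous function of some weight $k$ prime to $p$. On the locus where this function is invertible, $kt$ acts by zero. The claim follows by excision and noetherian induction.

Hence, for some $e$, the class $t^e[P]^{\vir}$ is the pushforward of a class $\beta\in A^G_{-e}(W)\otimes\bZ_{(p)}$. The pushforward maps
\[
A_*^G(P^G)\to A_*^G(W)\to A_*^G(P)
\]
become isomorphisms over $\bQ[t^{\pm1}]$ by \cite{EG98}. By the virtual localization formula \cite{GP99}, the class $\beta$ corresponds to $t^e[P^G]^{\vir}/e(N^{\vir})$. So the contribution of $W'\cap P^G$ is $t^{-e}\int_{W'}\beta$, which lies in $\bZ_{(p)}$.
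\end{proof}

Let $Z_d^{\mathrm{pl}}$ be the part of $Z_d=\sum_nP_{n,d}(-y)^n$ contributed by the pairs of type $(1^d)$. For $d\ge2$ we have
\begin{equation}\label{eq:planar}
Z_d^{\mathrm{pl}}=c_d(-y)^{\nu_d}+O(y^{\nu_d+1}).
\end{equation}

\begin{prop}\label{prop:padic}
If $d<p$, then $Z_d\in\bZ_{(p)}(\!(y)\!)$. If $p$ is odd and $d\in\{p,p+1\}$, then $Z_d-Z_d^{\mathrm{pl}}\in\bZ_{(p)}(\!(y)\!)$.
\end{prop}

\begin{proof}
Over the geometric generic point of $C$, a $\mu_p$-fixed pair is a $\mu_p$-invariant subscheme of length $d$ in the plane. The pair is supported on the zero section if and only if this subscheme is supported at the origin. For $d<p$ this is automatic. Then $W$ is proper and Lemma \ref{lem:mup} applies with $W'=W$.

Let $d\in\{p,p+1\}$. Consider the $\mu_p$-eigenbundle of $V$ to which $S_1$ maps, and let $W'\subset W$ be the open and closed locus where it has rank at least two. If a pair is not supported on the zero section, the subscheme above is a reduced free orbit, together with the origin if $d=p+1$. The eigenbundle then has rank one. Hence $W'$ consists of pairs supported on the zero section, and so it is proper. A $G$-fixed pair lies in $W'$ exactly when its type is not $(1^d)$. We conclude by Lemma \ref{lem:mup}.
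\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{thm:primes}
Let $g\ge2$.
\begin{enumerate}
\item We have $n_d^h(g)\in\bZ[1/d!]$.
\item Let $g\ge3$, let $p$ be an odd prime, and let $d\in\{p,p+1\}$. If $p=3$, assume $g\notin\{4,6,10\}$. Then $n_d^h(g)\notin\bZ_{(p)}$ for some $h$.
\item For every sufficiently large prime $p$, there are $d\le2p+1$ and $h$ with $n_d^h(2)\notin\bZ_{(p)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $p>d$. By Proposition \ref{prop:padic} and \eqref{eq:prod}, we have $f_d\in\bZ_{(p)}(\!(y)\!)$. Now apply Lemma \ref{lem:compare}.

(2) The series $f_1,\dots,f_{p-1}$ lie in $\bZ_{(p)}(\!(y)\!)$. Modulo this ring, \eqref{eq:prod} and Proposition \ref{prop:padic} give
\[
f_p\equiv Z_p^{\mathrm{pl}},\qquad f_{p+1}\equiv Z_{p+1}^{\mathrm{pl}}-Z_1Z_p^{\mathrm{pl}}.
\]
The order of $Z_1Z_p^{\mathrm{pl}}$ in $y$ is at least $1-g+\nu_p=\nu_{p+1}+pm$, and $m\ge1$. So for $d\in\{p,p+1\}$, the coefficient of $(-y)^{\nu_d}$ in $f_d$ is congruent to $c_d$ modulo $\bZ_{(p)}$. By Lemma \ref{lem:compare}, it suffices to show $\ord_pc_d<0$.

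If $g$ is odd, then $\ord_pc_d=-(p-2)m<0$. If $g=2m+2$, then
\[
\ord_pc_d=\ord_p(2m+1)+\ord_p(2d-5+2H_{d-2})+1-(p-2)m.
\]
Since $H_{p-1}\equiv0$ and $H_{p-2}\equiv1$ modulo $p$, we have $2d-5+2H_{d-2}\equiv-3$. For $p\ge5$ this gives $\ord_pc_d\le m+1-3m<0$. For $p=3$ the number $2d-5+2H_{d-2}$ is $3$ or $6$, so
\[
\ord_3c_d=\ord_3(2m+1)+2-m.
\]
This is negative unless $m\in\{1,2,4\}$, that is, unless $g\in\{4,6,10\}$.

(3) Take $r=p$ in Lemma \ref{lem:two}. Then the number in Proposition \ref{prop:quot}(2) is, up to sign, a coefficient of $Z_{2p+1}$. Its first factor has valuation $-1$ and its second factor has valuation $3-p$. Thus $Z_{2p+1}\notin\bZ_{(p)}(\!(y)\!)$. By \eqref{eq:prod}, the same holds for some $f_d$ with $d\le2p+1$. Lemma \ref{lem:compare} finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
For every $g\ge2$, Conjecture \ref{conj} fails for infinitely many $d$. For odd $g\ge3$, it holds for $(g,d)$ if and only if $d\le2$.
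\end{thm}

\begin{proof}
By Theorem \ref{thm:primes}, infinitely many primes occur in the denominators, and only finitely many occur in each degree. This proves the first claim.

By \cite{Pan99,BP08}, we have
\begin{equation}\label{eq:low}
Z_1=z^{g-1},\qquad Z_2=z^{2g-2}\bigl((4+2\sqrt z)^{g-1}+(4-2\sqrt z)^{g-1}\bigr).
\end{equation}
These lie in $\bZ[z]$. Hence so do $f_1$ and $f_2$, and the conjecture holds for $d\le2$.

Let $g$ be odd. The conjecture fails for $3\le d\le8$ by Theorem \ref{thm:primes}(2) with $p=3,5,7$. Let $d\ge9$. By Lemma \ref{lem:odd}, the coefficient of $(-y)^{\nu_d}$ in $Z_d$ is $c_d$.

We check that the products \eqref{eq:products} do not affect this coefficient. Repeating each $e_i$ exactly $k_i$ times gives a partition $d=d_1+\dots+d_l$ with $l\ge2$. By Lemma \ref{lem:odd} and \eqref{eq:chi}, the order of the product in $y$ is at least
\[
d(1-g)-m\sum_i\Bigl(\binom{d_i}2+2\Bigr)=\nu_d+m\Bigl(\sum_{i<j}d_id_j-2l\Bigr).
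\]
We have $\sum_{i<j}d_id_j=\frac12\sum_id_i(d-d_i)\ge\frac12d(l-1)>2l$. So the coefficient of $(-y)^{\nu_d}$ in $f_d$ is also $c_d$.

Keeping only the factors $w=3,4$ in Proposition \ref{prop:quot}(1), we get
\[
0<|c_d|\le2^{2m+1}\cdot12^{-m}\le\tfrac23.
\]
Thus $c_d\notin\bZ$, and the conjecture fails for $(g,d)$ by Lemma \ref{lem:compare}.
\end{proof}

\section{Local curves in degree three}\label{sec:three}

\subsection{The Frobenius algebra}

We recall the results of \cite{BP08}, with both equivariant parameters set equal to $1$. For a partition $\lambda$ of $d$, let $e_\lambda$ be the corresponding class sum in the symmetric group. Let $\mathfrak z(\lambda)$ be the order of the centralizer and $\ell(\lambda)$ the number of parts.

The degree $d$ theory is given by a semisimple Frobenius algebra over $\mathbb{C}(\!(u)\!)$. It has an orthogonal basis $e_\lambda$ with $\langle e_\lambda,e_\lambda\rangle=1/\mathfrak z(\lambda)$. Multiplication by $e_{(2,1^{d-2})}$ is the sum of the usual multiplication in the group algebra and the diagonal operator
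\[
e_\lambda\mapsto\sum_i\Bigl(\lambda_i^2\cot\frac{\lambda_iu}2-\lambda_i\cot\frac u2\Bigr)e_\lambda.
\]
The caps of level $(-1,0)$ and $(0,-1)$ are both equal to
\[
\mathbf c=\sum_\lambda(-1)^{d-\ell(\lambda)}\prod_i\Bigl(2\sin\frac{\lambda_iu}2\Bigr)^{-1}e_\lambda.
\]
The gluing formula gives
\begin{equation}\label{eq:TQFT}
Z_d=\sum_{\mathbf x}\Bigl(\frac{\langle\mathbf x,\mathbf x\rangle}{\langle\mathbf c,\mathbf x\rangle^2}\Bigr)^{g-1},
\end{equation}
where $\mathbf x$ runs over the primitive idempotents. Each summand is unchanged by rescaling $\mathbf x$.

\subsection{A closed formula}

\begin{prop}\label{prop:three}
Let $a_1,a_2,a_3$ be the roots of $3a^2(3-a)=z(1+a)$, and put
\[
\rho_i=\frac{6(3-a_i^2)(1-a_i)^2(2-a_i)}{(1+a_i)^2}.
\]
Then $Z_3=z^{3g-3}(\rho_1^{g-1}+\rho_2^{g-1}+\rho_3^{g-1})$. With $B=243-54z-z^2$, the elementary symmetric functions of the $\rho_i$ are
\[
\mathsf e_1=81+50z+z^2,\qquad\mathsf e_2=\tfrac43(6-z)B,\qquad\mathsf e_3=\tfrac43(4-z)(3-z)^2B.
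\]
\end{prop}

\begin{proof}
Put $\tau=\tan\frac u2$, so that $\tau^2=z/(4-z)$. In the basis $e_{(1^3)},e_{(2,1)},e_{(3)}$, the pairing is $\frac16\operatorname{diag}(1,3,2)$. Multiplication by $e_{(2,1)}$ and the cap are
\[
\mathsf M=\begin{pmatrix}0&3&0\\1&-2\tau&2\\0&3&-\frac{24\tau}{3-\tau^2}\end{pmatrix},\qquad
\mathbf c=z^{-3/2}\Bigl(1,\,-\tau,\,\frac{4\tau^2}{3-\tau^2}\Bigr).
\]
For a root $a$, put
\[
\xi=3+\frac{2}{a(1-a)},\qquad\psi=\frac{1+2a-a^2}{(1-a)^2},\qquad\mathbf x=\Bigl(1,\,-\frac{\tau\xi}3,\,\psi\Bigr).
\]
The equation for $a$ gives
\[
\tau^2=\frac{3a^2(3-a)}{(2-a)(2+3a-3a^2)},\qquad
3-\tau^2=\frac{12(1-a)(1+2a-a^2)}{(2-a)(2+3a-3a^2)}.
\]
It follows that $\tau^2\xi(\xi-2)=3+6\psi$ and $24\psi/(3-\tau^2)=\xi(\psi-1)$. These identities say that $\mathsf M\mathbf x=-\tau\xi\,\mathbf x$.

The three values of $\xi$ are distinct. Otherwise two roots would have sum $1$, the third would be $2$, and $z=4$. So the three vectors $\mathbf x$ are multiples of the primitive idempotents. Finally,
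\begin{align*}
6z^{3/2}\langle\mathbf c,\mathbf x\rangle&=1+\tau^2\xi+\frac{8\tau^2\psi}{3-\tau^2}=\frac{2(1+a)}{(2-a)(1-a)^3},\\
6\langle\mathbf x,\mathbf x\rangle&=1+\frac{\tau^2\xi^2}3+2\psi^2=\frac{4(3-a^2)}{(2-a)(1-a)^4}.
\end{align*}
The formula for $Z_3$ now follows from \eqref{eq:TQFT}.

To find $\mathsf e_1$, put $b=1+a$. Then $b^3-6b^2+(9+z/3)b-4=0$ and
\[
\rho=6\bigl(b^3-9b^2+28b-30-8b^{-1}+24b^{-2}\bigr),
\]
so Newton's identities give $\mathsf e_1$. The value of $\mathsf e_3$ follows from
\begin{gather*}
\prod_i(1+a_i)=4,\qquad\prod_i(1-a_i)=\tfrac23(z-3),\\
\prod_i(2-a_i)=z-4,\qquad\prod_i(3-a_i^2)=-\tfrac29B.
\end{gather*}
Since the idempotents are orthogonal, we have
\[
\frac{\mathsf e_2}{\mathsf e_3}=\sum_i\rho_i^{-1}=z^3\langle\mathbf c,\mathbf c\rangle=\frac{6-z}{(4-z)(3-z)^2}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:three}
Let $g\ge0$. Conjecture \ref{conj} holds for $(g,3)$ if and only if $g\in\{0,1,2,4,6,10\}$.
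\end{thm}

\begin{proof}
The cases $g\le1$ are known, and the failure outside the list is Theorem \ref{thm:primes}(2). By \eqref{eq:prod} and \eqref{eq:low}, it remains to show that $\sum_i\rho_i^n\in\bZ[z]$ for $n\in\{1,3,5,9\}$. These power sums lie in $\bZ[1/3][z]$.

Extend the $3$-adic Gauss valuation of $\bQ(z)$ to an algebraic closure. The valuations of $\mathsf e_1,\mathsf e_2,\mathsf e_3$ are $0,-1,-1$. By the Newton polygon, we may assume that $\rho_1,\rho_2$ have valuation $-1/2$ and $\rho_3$ has valuation $0$. The product
\[
(\rho_1+\rho_2)(\rho_1+\rho_3)(\rho_2+\rho_3)=\mathsf e_1\mathsf e_2-\mathsf e_3=24B(25+14z-3z^2)
\]
has valuation $1$. So $\sigma=\rho_1+\rho_2$ has valuation $2$. For odd $n$ we have
\[
\rho_1^n+\rho_2^n=\sum_{i=1}^n\binom ni\sigma^i(-\rho_1)^{n-i}.
\]
The $i$-th term has valuation $\ord_3\binom ni+(5i-n)/2$. This is non-negative for $n\in\{1,3,5,9\}$.
\end{proof}

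\begin{ex}
For $g=3$, Proposition \ref{prop:three} gives
\[
Z_3=z^6(\mathsf e_1^2-2\mathsf e_2)=2673z^6+9612z^7+2534z^8+\tfrac{292}3z^9+z^{10}.
\]
Together with \eqref{eq:low}, this yields the following non-zero invariants:
\[
\begin{array}{c|ccccccccc}
h&0&1&2&3&4&5&6&7&8\\ \hline
n_3^h(3)&-27&36&-18&4&2641&9604&2534&292/3&1
\end{array}
\]
On the stable pair side, Proposition \ref{prop:quot} gives $\nu_3=-9$ and $c_3=-8/3$. Since $292/3=100-8/3$, the two independent computations give the same fractional part.
\end{ex}

\end{document}
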